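\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\last}{\operatorname{last}}
\newcommand{\fr}{\operatorname{frac}}
\newcommand{\rd}[2]{[\![#1]\!]_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Partition regularity of weighted infinite sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a set $B$ of natural numbers, let $B+mB$ be the set of all $x+my$ with
$x,y\in B$, and let $B\oplus mB$ be the set of those with $x\neq y$. For each
fixed $m$ there is a finite colouring of $\N$ in which $B+mB$ is never
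monochromatic for infinite $B$. Li and Su, pursuing a question of Kra, Moreira,
Richter and Robertson, left open whether a single 2-colouring can rule out
$B\oplus mB$ for infinitely many pairwise coprime $m$.

We show that it can. In fact a set of multipliers can be ruled out by one
2-colouring exactly when it satisfies no multiplicative relation of odd length.
For finite sets of multipliers we give the exact criterion for every number of
colours.

In the other direction, we show that no finite colouring rules out all
multipliers: there is always an $m\geq 2$ and an infinite $B$ with the full
sumset $B+mB$ monochromatic. The positive results are obtained by translating
an idempotent inside a minimal left ideal of $\beta\N$.

\bigskip\noindent\textbf{Keywords:} Partition regularity; infinite sumsets;
Milliken--Taylor systems; minimal idempotents
\end{abstract}

\section{Introduction}

It is immediate from Ramsey's Theorem that every finite colouring of
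$\N=\{1,2,\ldots\}$ admits an infinite set $B$ all of whose sums $x+y$, with
$x\neq y$, have one colour. Owings \cite{O} asked whether, for two colours, one
may also allow $x=y$. Hindman \cite{H} showed that for three colours one may
not, and Owings's question itself has only recently been answered, in the
affirmative, by Huang, Lian, Shao, Xiao, Xu and Zhang \cite{Hu}.

Now let us weight one of the two summands. For $B\subseteq\N$ and $m\in\N$ put
$$B+mB=\{x+my:x,y\in B\}\,,\qquad B\oplus mB=\{x+my:x,y\in B,\ x\neq y\}\,.$$
When $m\geq2$, Ramsey's Theorem does not handle even $B\oplus mB$, because
$x+my$ and $mx+y$ must then receive the same colour. We use the terminology of
Li and Su \cite{LS}.

\begin{definition}\label{defbad} Let $\N$ be finitely coloured and let
$m\in\N$. Then $m$ is {\it bad\/} if there is no infinite $B\subseteq\N$ with
$B+mB$ monochromatic, and {\it strongly bad\/} if there is no infinite
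$B\subseteq\N$ with $B\oplus mB$ monochromatic.\end{definition}

Kra, Moreira, Richter and Robertson \cite[Example 3.9]{KMRR} give, for each $m$,
a 3-colouring for which $m$ is bad. They ask \cite[Question 3.20]{KMRR} whether
for every finite colouring there is a $q$ such that no $m$ coprime to $q$ is
bad. As Li and Su point out, Hindman's colouring refutes this through $m=1$.
They go on to study larger multipliers, and record that the version with two
colours and $B\oplus mB$ remains open. It takes the following form.

\begin{question}[\cite{LS}]\label{qLS} Is there a 2-colouring of $\N$ for which
infinitely many pairwise coprime numbers are strongly bad?\end{question}

We shall answer this, and also the question that lies behind it: which sets of
multipliers can be strongly bad together? It is convenient to work with more
general linear forms. We write $\omega=\N\cup\{0\}$.

\begin{definition}\label{defsystem} A {\it system\/} is a finite nonempty set
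$S\subseteq\omega\times\N$. It is {\it balanced\/} if $a+b$ is the same for all
$(a,b)\in S$, and {\it positive\/} if $a\geq1$ for all $(a,b)\in S$. Its set of
{\it last coefficients\/} is $\last(S)=\{b:(a,b)\in S\}$. Given a strictly
increasing sequence $\vec y=\langle y_k\rangle_{k=0}^\infty$ in $\N$, let
$$Im(S,\vec y)=\{ay_l+by_k:(a,b)\in S\hbox{ and }l<k\}\,.$$
A colouring of $\N$ {\it realises\/} $S$ if $Im(S,\vec y)$ is monochromatic for
some such $\vec y$.\end{definition}

For example, $m$ is strongly bad exactly when the system $\{(1,m),(m,1)\}$ is
not realised. And $m$ is bad exactly when $\{(1,m),(m,1),(0,m+1)\}$ is not
realised, as one sees by discarding $y_0$. Both of these systems are balanced.

There is a natural way to try to realise a balanced system. Given a sequence
$\vec x$ in $\N$, let $FS(\vec x)$ be the set of its finite sums, and for
distinct $a,b\in\N$ let
$$\textstyle MT(\langle a,b\rangle,\vec x)=
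\{a\sum_{t\in F}x_t+b\sum_{t\in G}x_t:\max F<\min G\}\,,$$
where $F$ and $G$ are finite and nonempty. By the theorem of Milliken \cite{M}
and Taylor \cite{T}, each such set can be made monochromatic. If
$y_k=x_0+\ldots+x_k$, then the three forms making up $B+mB$ take their values in
$MT(\langle m+1,m\rangle,\vec x)$, $MT(\langle m+1,1\rangle,\vec x)$ and
$(m+1)FS(\vec x)$. Unfortunately, Milliken--Taylor systems with non-proportional
coefficients can be separated by a finite colouring \cite{DHLL}. Hindman,
Leader and Strauss discovered that a translation can
overcome this.

\begin{theorem}\label{HLSthm} Let $a\geq2$ and let $\N$ be finitely coloured.
Then there are $t\in\N$ and a sequence $\vec x$ in $\N$ for which
$FS(\vec x)\cup\big(t+MT(\langle a,1\rangle,\vec x)\big)$ is
monochromatic.\end{theorem}

\begin{proof} This is a special case of \cite[Theorem 6.3]{HLS}.\end{proof}

The idea of that proof is that, inside a minimal left ideal of $\beta\N$,
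anything standing to the left of the last term can be cancelled, at the price of
a translation. So it is only the last coefficient that matters. We cannot use
Theorem \ref{HLSthm} as it stands, since it translates different forms by
different amounts, and $B+mB$ allows no translation at all. But in a balanced
system, translating the {\it variables\/} translates all of the forms equally.
We shall use a similar cancellation, build the translation into the sequence, and
choose it afresh for each term. (Translated patterns of this kind have also been
studied in sets of positive density, by Kousek \cite{K} and Hern\'andez
\cite{He}.)

The paper is arranged as follows. Section 2 collects what we need about
$\beta\N$. In Section 3 we attach to each finite colouring $c$ a second
colouring $\chi$, with the same colours, and prove that $c$ realises every
balanced system whose last coefficients are monochromatic for $\chi$. It follows
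that {\it every finite colouring of $\N$ has a monochromatic $B+mB$ with $B$
infinite and $m\geq2$}, and that $m$ can be bounded in terms of the number of
colours.

In Section 4 we go the other way. We construct functions which can read off
information about the last coefficient $b$ from the single number $ax+by$,
without knowing $x$ or $y$.

In Section 5 the two halves meet. For every number of colours, we determine
which finite families of positive balanced systems can be avoided. For two
colours we determine all sets of multipliers, finite or infinite, that can be
strongly bad together. In particular {\it one 2-colouring makes every prime
strongly bad}, so the answer to Question \ref{qLS} is yes. On the other hand, no
2-colouring makes $m$, $n$ and $mn$ all strongly bad.

\section{Background}

The facts in this paragraph and the next may be found in Chapters 1--6 of
\cite{HS}. The points of $\beta\N$ are the ultrafilters on $\N$, and
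$\N^*=\beta\N\setminus\N$. The sets $\overline A=\{u\in\beta\N:A\in u\}$ are
clopen and form a basis. Addition extends to an associative operation on
$\beta\N$, with $A\in u+v$ if and only if $\{t\in\N:A\in t+v\}\in u$. The map
$u\mapsto u+v$ is continuous for each $v$. For $t\in\N$ the map $u\mapsto t+u$
is continuous and injective, and $t+u=u+t$. For $b\in\N$ we write $u\mapsto bu$
for the continuous extension of multiplication by $b$. It is an isomorphism of
$\beta\N$ onto $\overline{b\N}$.

A minimal left ideal $L$ is compact, and $\beta\N+u=L$ for every $u\in L$. The
union of the minimal left ideals is the smallest two-sided ideal, and the
idempotents in it are called {\it minimal}. If $e$ is a minimal idempotent then
$\beta\N+e$ is a minimal left ideal containing $e$. A set is {\it central\/} if
it belongs to a minimal idempotent. Every idempotent lies in $\N^*$ and contains
each set $s\N$, and each of its members contains $FS(\vec z)$ for some infinite
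sequence $\vec z$.

Our first lemma is a standard cancellation, like that used in \cite[Lemma 6.1]{HLS}.

\begin{lemma}\label{cancel} Let $L$ be a minimal left ideal of $\beta\N$, let
$u\in L$, and let $V$ be a nonempty open subset of $L$. Then $t+u\in V$ for some
$t\in\N$.\end{lemma}

\begin{proof} The map $v\mapsto v+u$ is continuous from $\beta\N$ onto $L$, and
$\N$ is dense in $\beta\N$.\end{proof}

\begin{lemma}\label{divide} If $C$ is central and $s\in\N$, then
$\{n\in\N:sn\in C\}$ is central.\end{lemma}

\begin{proof} Let $e$ be a minimal idempotent with $C\in e$. Since
$e\in\overline{s\N}$, it lies in the smallest ideal of that semigroup, by
\cite[Theorem 1.65]{HS}. So its preimage under the isomorphism $u\mapsto su$ is
a minimal idempotent, and this preimage contains $\{n:sn\in C\}$.\end{proof}

The next lemma is a case of the multiple recurrence theorem of Furstenberg and
Weiss \cite{FW}. We include the deduction from the Hales--Jewett Theorem
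\cite{HJ}.

\begin{lemma}\label{recur} Let $V$ be a nonempty open subset of a minimal left
ideal $L$, let $W$ be a member of an idempotent, and let $\Phi$ be a finite set
of non-negative rationals. Then there are $w\in W$ and $v\in V$ such that, for
all $\phi\in\Phi$, $\phi w$ is an integer and $\phi w+v\in V$.\end{lemma}

\begin{proof} We may assume that $0\in\Phi$. Let $D$ be a common denominator for
$\Phi$ and choose $\langle z_i\rangle_{i=1}^\infty$ with
$FS(\vec z)\subseteq W\cap D\N$. By Lemma \ref{cancel} and compactness there is
a finite $F\subseteq\N$ such that every $u\in L$ has $t+u\in V$ for some
$t\in F$. Fix $u\in L$, and colour each word $(\phi_1,\ldots,\phi_N)\in\Phi^N$
by a choice of $t\in F$ with $t+\sum_{i=1}^N\phi_iz_i+u\in V$. For large $N$
there is a monochromatic combinatorial line. Let $t$ be its colour, let $H$ be
its set of variable positions, and let $\phi_i$, for $i\notin H$, be its fixed
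letters. Then $w=\sum_{i\in H}z_i$ and $v=t+\sum_{i\notin H}\phi_iz_i+u$ are as
required.\end{proof}

\section{Translates and balanced systems}

Throughout this section $e$ is a fixed minimal idempotent and $L=\beta\N+e$.

\begin{definition}\label{defchi} Let $c$ be a finite colouring of $\N$. The
{\it derived colouring\/} $\chi$ gives to $b\in\N$ the unique colour $i$ for
which $c^{-1}[\{i\}]\in e+be$.\end{definition}

We first show that translating $e$ by the elements of a central set reaches, up
to closure, a whole open piece of $L$. This is what will let us choose a new
translation at every step.

\begin{lemma}\label{dense} Let $P$ be central. Then the closure of
$\{n+e:n\in P\}$ contains a nonempty open subset of $L$.\end{lemma}

\begin{proof} Call this closure $Z$, so that $Z=\overline P+e\subseteq L$. Let
$q$ be a minimal idempotent with $P\in q$, and let $u\in L$. Since $q+e\in L$,
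we may write $u=v+q+e$ with $v\in\beta\N$. Now $\overline P$ meets the minimal
left ideal $\beta\N+q$, so by Lemma \ref{cancel} there is $t\in\N$ with
$t+v+q\in\overline P$. Thus $t+u\in Z$.

We have shown that the closed sets $\{u\in L:t+u\in Z\}$, for $t\in\N$, cover
$L$. By the Baire Category Theorem one of them contains a nonempty open subset
$U$ of $L$. For this $t$, the set $t+L$ is a left ideal contained in $L$, so it
equals $L$. Hence $u\mapsto t+u$ is a homeomorphism of $L$, and $t+U$ is an open
subset of $L$ contained in $Z$.\end{proof}

Before proving the main result of the section, let us describe the idea. Each
term of the sequence will have the form $y=n+w$, where $n$ is a translation and
$w$ is taken from a member of $e$. We also keep an open subset of $L$, which
records what the later terms must look like, rather as in the method of Erd\H os
progressions of \cite{KMRRa}. When $y$ is the larger variable in a form, $w$
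behaves like $e$. When $y$ is the smaller variable, Lemma \ref{recur} makes $w$
invisible. What is left of $ax+by$ is $(a+b)n+be$, and its colour depends only
on $b$ once $a+b$ is fixed.

\begin{theorem}\label{main} Let $c$ be a finite colouring of $\N$, with derived
colouring $\chi$, and let $S$ be a balanced system. If $\chi(b)=i$ for all
$b\in\last(S)$, then there is a strictly increasing sequence $\vec y$ in $\N$
such that $c$ takes the value $i$ throughout $Im(S,\vec y)$.\end{theorem}

\begin{proof} Let $C=c^{-1}[\{i\}]$ and let $s$ be the common value of $a+b$ for
$(a,b)\in S$. For each $b\in\last(S)$ we have $\{t\in\N:C\in t+be\}\in e$. So by
Lemma \ref{divide} the set
$$P=\{n\in\N:C\in sn+be\hbox{ for all }b\in\last(S)\}$$
is central. By Lemma \ref{dense}, choose a nonempty open subset $O_0$ of $L$
contained in the closure of $\{n+e:n\in P\}$.

We construct $y_0<y_1<\ldots$ in $\N$ and nonempty open subsets
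$O_0\supseteq O_1\supseteq\ldots$ of $L$ such that, for all $(a,b)\in S$ and all
$l<k$,
\begin{itemize}
\item[(I)] $ay_l+by_k\in C$, and
\item[(II)] $C\in ay_l+bu$ for every $u\in O_k$.
\end{itemize}
Let $k\in\omega$, and suppose that $O_k$ and the $y_l$ with $l<k$ have been
chosen. As $O_k$ is a nonempty open subset of $O_0$, there is $n\in P$ with
$n+e\in O_k$. Let
$$V=\{u\in O_k:C\in an+bu\hbox{ for all }(a,b)\in S\}\,.$$
This is open in $L$. It contains $n+e$, because $an+b(n+e)=sn+be$ and $n\in P$.

Next let $W$ be the set of $w\in\N$ such that $n+w>y_l$ and $ay_l+b(n+w)\in C$
for all $l<k$ and all $(a,b)\in S$. By (II), applied to $u=n+e$, we have
$W\in e$. So Lemma \ref{recur} gives $w\in W$ such that $aw/b$ is an integer for
each $(a,b)\in S$, and such that the open set
$$O_{k+1}=\{u\in V:aw/b+u\in V\hbox{ for all }(a,b)\in S\}$$
is nonempty. Put $y_k=n+w$.

Since $w\in W$, the number $y_k$ exceeds the earlier terms and satisfies (I).
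Since $O_{k+1}\subseteq O_k$, condition (II) for $O_{k+1}$ needs checking only
when $l=k$. For $(a,b)\in S$ we have
$$ay_k+bu=an+b(aw/b+u)$$
for all $u\in\N$, and hence by continuity for all $u\in\beta\N$. If
$u\in O_{k+1}$ then $aw/b+u\in V$, so $C$ belongs to the right-hand side. This
completes the induction, and (I) says that $Im(S,\vec y)\subseteq C$.
\end{proof}

Some hypothesis such as balance is needed. The system $\{(1,1),(2,1)\}$ has only
one last coefficient, but it is not realised if we colour by the parity of the
2-adic valuation $v_2$. To see this, pass to a subsequence on which $y_k$ tends
to a 2-adic limit $\xi$. If $\xi\neq0$, then for large $l$ and $k$ the numbers
$y_l+y_k$ and $2y_l+y_k$ have valuations $v_2(\xi)+1$ and $v_2(\xi)$. If
$\xi=0$, then for fixed $l$ and large $k$ they have valuations $v_2(y_l)$ and
$v_2(y_l)+1$.

For a system $S$ and $d\in\N$, write $dS=\{(da,db):(a,b)\in S\}$. Then
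$Im(dS,\vec y)=Im(S,d\vec y)$, so applying Theorem \ref{main} to $dS$ gives the
following.

\begin{corollary}\label{dilate} Let $c$ be a finite colouring of $\N$, with
derived colouring $\chi$, and let $S$ be a balanced system. If
$d\cdot\last(S)$ is monochromatic for $\chi$ for some $d\in\N$, then $c$
realises $S$.\end{corollary}

\begin{theorem}\label{somem} For every finite colouring of $\N$, the set of
those $m$ for which there is an infinite $B\subseteq\N$ with $B+mB$
monochromatic is central. Moreover, for each $r$ there is $m_0(r)$ such that
every $r$-colouring admits such an $m$ with $2\leq m\leq m_0(r)$.\end{theorem}

\begin{proof} Let $\chi$ be any finite colouring of $\N$ and let $A$ be its
colour class in $e$. Since $e=e+e$, there is $d\in A$ such that
$A'=\{x\in A:d+x\in A\}\in e$. By Lemma \ref{divide} the set $\{m:dm\in A'\}$ is
central, and for each $m$ in it the set $\{d,dm,d(m+1)\}$ is monochromatic for
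$\chi$.

Central sets are infinite. So by the usual compactness argument there is
$m_0(r)$ such that every $r$-colouring of $\N$ has a monochromatic
$\{d,dm,d(m+1)\}$ with $2\leq m\leq m_0(r)$. Both assertions now follow by
taking $\chi$ to be the derived colouring and applying Corollary \ref{dilate} to
$\{(1,m),(m,1),(0,m+1)\}$.\end{proof}

Schur's Theorem extends to any number of summands, so it is natural to hope for
the following. Our proof does not give it, because it controls the later terms
through only one variable at a time.

\begin{question} Let $k\geq3$ and let $\N$ be finitely coloured. Must there be
$a_1,\ldots,a_k\in\N$ and an infinite $B\subseteq\N$ with
$a_1B+\ldots+a_kB$ monochromatic?\end{question}

\section{Reading the last coefficient}

If $x$ is fixed and $y$ is large, then $\log(ax+by)$ is close to
$\log y+\log b$. So a colouring which depends on the size of a number can see
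$b$. By choosing a real number $\tau$ suitably, we can make $\tau\log b$ imitate
a given additive function of $b$, modulo 1, on any finite range, and we can let
$\tau$ change slowly with the scale. This device is familiar from multiplicative
number theory, for example from the counterexample to the original form of
Elliott's conjecture in \cite{MRT}.

The difficulty is that the imitation is only approximate, while a colouring must
jump somewhere. A sequence may sit exactly at the jumps, and we have no spare
colours to put there. We deal with this by letting the position of each jump
depend on $\alpha z$ modulo 1, where $z$ is the number being coloured and
$\alpha$ is irrational. In a positive balanced system, the smaller variable then
pushes all the forms to the same side of the jump.

Fix an irrational number $\alpha$, and write $\fr(t)=t-\lfloor t\rfloor$.

\begin{definition}\label{defround} For $t\in\R$ and $z\in\N$, let
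$\rd{t}{z}=\lfloor t+\fr(\alpha z)\rfloor$.\end{definition}

Note that $\rd{t+n}{z}=\rd{t}{z}+n$ for $n\in\Z$. Given $p\in\N^*$, we say that
a statement holds for {\it $p$-most\/} $y$ if the set of $y$ for which it holds
belongs to $p$.

\begin{lemma}\label{round} Let $p\in\N^*$, let $s\in\N$, and let $t:\N\to\R$.
Then there are $\eta\in\{0,1\}$ and $X\in p$ with the following property. If
$x\in X$, if $a,b\in\N$ satisfy $a+b=s$, and if $\epsilon(y)\to0$ as
$y\to\infty$, then for $p$-most $y$
$$\rd{t(y)+\epsilon(y)}{ax+by}=\lfloor t(y)\rfloor+\eta\,.$$\end{lemma}

\begin{proof} Choose $\gamma\in\R$ so that $\alpha y\to\gamma$ modulo 1 along
$p$, and define $\delta(x)\in[-\frac12,\frac12)$ by
$\alpha x\equiv\gamma+\delta(x)\pmod 1$. Then $\delta(x)\to0$ along $p$. Since
$\alpha$ is irrational, $\delta$ vanishes at most once. So there is
$\sigma\in\{1,-1\}$ with $\sigma\delta(x)>0$ for $p$-most $x$.

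Let $t_0\in[0,1]$ be the limit of $\fr(t(y))$ along $p$. Choose $u_0>0$ so small
that, for $u$ in the interval $I=\{\sigma v:0<v<u_0\}$, neither $s\gamma+u$ nor
$t_0+\fr(s\gamma+u)$ is an integer. Then $t_0+\fr(s\gamma+u)$ is continuous on
$I$, and so has a constant integer part $\eta\in\{0,1\}$. Let
$X=\{x:s\delta(x)\in I\}$, and note that $X\in p$.

Now let $x$, $a$, $b$ and $\epsilon$ be as in the statement. Since
$1\leq a\leq s$, we have $a\delta(x)\in I$. As $y$ tends to infinity along $p$,
$$\alpha(ax+by)\to a\big(\gamma+\delta(x)\big)+b\gamma=s\gamma+a\delta(x)
\pmod 1\,.$$
This limit is not an integer, so
$$\fr(t(y))+\epsilon(y)+\fr\big(\alpha(ax+by)\big)\to
t_0+\fr\big(s\gamma+a\delta(x)\big)\,.$$
The right-hand side is not an integer and has integer part $\eta$. Hence the
left-hand side has integer part $\eta$ for $p$-most $y$.\end{proof}

We write $\Q^+$ for the multiplicative group of positive rationals.

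\begin{theorem}\label{read} Let $\lambda:\Q^+\to(\R,+)$ be a homomorphism. There
is a function $R:\N\to\Z$ with the following property. For every $p\in\N^*$ and
$s\in\N$ there are $X\in p$ and $\rho:\N\to\Z$ such that, whenever $x\in X$ and
$a,b\in\N$ satisfy $a+b=s$ and $\lambda(b)\in\Z$, we have
$$R(ax+by)=\rho(y)+\lambda(b)\quad\hbox{for $p$-most }y\,.$$\end{theorem}

\begin{proof} The logarithms of the primes are linearly independent over $\Q$.
So by Kronecker's Theorem \cite[Theorem 444]{HW}, for each $j\in\N$ there is
$\sigma_j\in\R$ such that $\sigma_j\log\pi$ is within $1/j^2$ of
$\lambda(\pi)/j$, modulo 1, for each of the first $j$ primes $\pi$. Choose
$\langle Q_k\rangle_{k=0}^\infty$ in $\N$ tending to infinity so slowly that,
with $\tau_k=\sigma_{Q_k}$,
\begin{equation}\label{slow}
Q_k|\tau_k|\leq k\quad\hbox{for all large }k\,.
\end{equation}
Adding over the prime factors of a fixed $b\in\N$, we find integers $N_k(b)$
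with
\begin{equation}\label{imitate}
\tau_k\log b=N_k(b)+\frac{\lambda(b)+o(1)}{Q_k}\quad\hbox{as }k\to\infty\,.
\end{equation}
For $z\in\N$ define
$$k(z)=\rd{\sqrt{\log z}\,}{z}\,,\qquad\theta(z)=\tau_{k(z)}\log z\,,\qquad
R(z)=\rd{\,Q_{k(z)}\big(\theta(z)-\rd{\theta(z)}{z}\big)\,}{z}\,.$$

Let $p$ and $s$ be given. We apply Lemma \ref{round} three times, to functions
$t_1$, $t_2$ and $t_3$. Each application gives $\eta_i\in\{0,1\}$ and
$X_i\in p$, and we write $h_i(y)=\lfloor t_i(y)\rfloor+\eta_i$. First take
$t_1(y)=\sqrt{\log y}$. Then $h_1(y)\geq0$, $h_1(y)\to\infty$ and
$h_1(y)/y\to0$. Write $Q(y)=Q_{h_1(y)}$ and $\tau(y)=\tau_{h_1(y)}$, and take
in turn
$$t_2(y)=\tau(y)\log y\,,\qquad t_3(y)=Q(y)\big(t_2(y)-h_2(y)\big)\,.$$
Let $X=X_1\cap X_2\cap X_3$ and $\rho=h_3$.

Fix $x$, $a$ and $b$ as in the statement, and write $z=ax+by$. Since
$\sqrt{\log z}-t_1(y)\to0$ as $y\to\infty$, the first application shows that
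$k(z)=h_1(y)$ for $p$-most $y$. Next,
$$\tau(y)\log z=t_2(y)+\tau(y)\log b+\tau(y)\log\Big(1+\frac{ax}{by}\Big)\,.$$
By (\ref{slow}) the last term, multiplied by $Q(y)$, tends to 0. So by
(\ref{imitate}) there are integers $N(y)$ and a function $\epsilon(y)\to0$ such
that, for $p$-most $y$,
$$\theta(z)=\tau(y)\log z=t_2(y)+N(y)+\frac{\lambda(b)+\epsilon(y)}{Q(y)}\,.$$
The fraction tends to 0, so the second application gives
$\rd{\theta(z)}{z}=h_2(y)+N(y)$ for $p$-most $y$. Therefore, for $p$-most $y$,
$$Q_{k(z)}\big(\theta(z)-\rd{\theta(z)}{z}\big)=t_3(y)+\lambda(b)+\epsilon(y)\,.$$
As $\lambda(b)$ is an integer, the third application gives
$R(z)=h_3(y)+\lambda(b)$ for $p$-most $y$.\end{proof}

\section{Sets of strongly bad multipliers}

We can now show that, for finitely many positive balanced systems, Corollary
\ref{dilate} tells the whole story.

\begin{theorem}\label{finite} Let $r\in\N$ and let $\mathcal S$ be a finite set
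of positive balanced systems. The following are equivalent.
\begin{itemize}
\item[(a)] Every $r$-colouring of $\N$ realises some $S\in\mathcal S$.
\item[(b)] For every $r$-colouring of $\N$ there are $S\in\mathcal S$ and
$d\in\N$ such that $d\cdot\last(S)$ is monochromatic.
\end{itemize}\end{theorem}

\begin{proof} That (b) implies (a) is Corollary \ref{dilate}. For the converse,
let $\chi$ be an $r$-colouring witnessing the failure of (b). For $g\in\Q^+$ let
$\chi'(g)$ be the limit of $\chi(n!\,g)$ as $n$ tends to infinity along a fixed
nonprincipal ultrafilter. (The number $n!\,g$ is an integer for large $n$.) Then
no set $g\cdot\last(S)$, with $g\in\Q^+$ and $S\in\mathcal S$, is monochromatic
for $\chi'$.

Let $\Pi$ be the finite set of primes which divide some last coefficient of some
member of $\mathcal S$. For $\pi\in\Pi$, let $R_\pi$ be given by Theorem
\ref{read} when $\lambda$ is the $\pi$-adic valuation. Put
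$$G(z)=\prod_{\pi\in\Pi}\pi^{R_\pi(z)}\qquad\hbox{and}\qquad
c(z)=\chi'\big(G(z)\big)\,.$$

Let $S\in\mathcal S$, let $\vec y$ be strictly increasing, and choose $p\in\N^*$
containing the set $B$ of its terms. Let $s$ be the common value of $a+b$ on
$S$. Theorem \ref{read} gives sets $X_\pi\in p$ and functions $\rho_\pi$. Choose
$x\in B\cap\bigcap_{\pi\in\Pi}X_\pi$. As only finitely many conditions are
involved, there is $y\in B$ with $y>x$ such that
$$G(ax+by)=b\prod_{\pi\in\Pi}\pi^{\rho_\pi(y)}\quad\hbox{for all }(a,b)\in S\,.$$
These values form a set $g\cdot\last(S)$. So $Im(S,\vec y)$ is not monochromatic
for $c$, and (a) fails.\end{proof}

Positivity cannot be dropped from this theorem. The system $\{(1,1),(0,2)\}$ is
realised by every 2-colouring, by \cite{Hu}, although colouring by the parity of
$v_2$ leaves no set $\{d,2d\}$ monochromatic.

\begin{definition}\label{defgraph} For $M\subseteq\N\setminus\{1\}$, let
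$\Gamma(M)$ be the graph on $\N$ in which $d$ is joined to $md$ for all $d\in\N$
and $m\in M$.\end{definition}

\begin{corollary}\label{chromatic} Let $M\subseteq\N\setminus\{1\}$ and
$r\in\N$. If some $r$-colouring of $\N$ makes every member of $M$ strongly bad,
then $\Gamma(M)$ has chromatic number at most $r$. If $M$ is finite, the
converse also holds.\end{corollary}

\begin{proof} The system $\{(1,m),(m,1)\}$ is positive and balanced, with last
coefficients $1$ and $m$. So by Corollary \ref{dilate}, if every member of $M$
is strongly bad then the derived colouring is a proper colouring of $\Gamma(M)$.
The converse for finite $M$ follows from Theorem \ref{finite}.\end{proof}

For example, if $m\geq2$ then exactly $k+1$ colours are needed to make
$m,m^2,\ldots,m^k$ all strongly bad. Indeed, $\{1,m,\ldots,m^k\}$ is a clique in
the graph, and a proper colouring is given by the exponent, modulo $k+1$, of the
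largest power of $m$ dividing $d$.

With two colours we can treat arbitrary sets of multipliers.

\begin{theorem}\label{two} Let $M\subseteq\N\setminus\{1\}$. The following are
equivalent.
\begin{itemize}
\item[(a)] Some 2-colouring of $\N$ makes every member of $M$ strongly bad.
\item[(b)] $\Gamma(M)$ is bipartite.
\item[(c)] Whenever $m_1,\ldots,m_k\in M$ and $n_1,\ldots,n_k\in\Z$ satisfy
$m_1^{n_1}\cdots m_k^{n_k}=1$, the sum $n_1+\ldots+n_k$ is even.
\end{itemize}\end{theorem}

\begin{proof} That (a) implies (b) is part of Corollary \ref{chromatic}.

Assume (b), and take a relation as in (c). Start from $\prod_i m_i^{|n_i|}$, and
for each $i$ multiply or divide $|n_i|$ times by $m_i$, according to the sign of
$n_i$. This is a closed walk in $\Gamma(M)$ of length $\sum_i|n_i|$, so that
length is even. Thus (c) holds.

Finally, assume (c). Then there is a homomorphism from the subgroup of $\Q^+$
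generated by $M$ to $\R/2\Z$ which sends every member of $M$ to $1+2\Z$. Since
$\R/2\Z$ is divisible, this extends to $\Q^+$. Since $\Q^+$ is free abelian on
the primes, the extension lifts to a homomorphism $\lambda:\Q^+\to\R$. So
$\lambda(m)$ is an odd integer for each $m\in M$. Let $R$ be given by Theorem
\ref{read}, and colour $z\in\N$ by the parity of $R(z)$.

Let $m\in M$, let $B\subseteq\N$ be infinite, and choose $p\in\N^*$ with
$B\in p$. Take $X$ and $\rho$ from Theorem \ref{read} with $s=m+1$, and choose
$x\in B\cap X$. Then there is $y\in B$ with $y>x$ such that
$$R(x+my)=\rho(y)+\lambda(m)\qquad\hbox{and}\qquad R(mx+y)=\rho(y)\,.$$
These have opposite parities, so $B\oplus mB$ is not monochromatic.\end{proof}

\begin{corollary}\label{answer} There is a 2-colouring of $\N$ for which every
number with an odd number of prime factors, counted with multiplicity, is
strongly bad. Also, any set of pairwise coprime numbers greater than 1 can be
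made strongly bad by a single 2-colouring. On the other hand, if $m,n\geq2$ then
no 2-colouring makes $m$, $n$ and $mn$ all strongly bad.\end{corollary}

\begin{proof} The first set satisfies condition (c) of Theorem \ref{two}, as we
see by counting prime factors in a relation. Distinct pairwise coprime numbers
greater than 1 are multiplicatively independent, so they satisfy (c) as well.
The relation $m\cdot n\cdot(mn)^{-1}=1$ violates (c).\end{proof}

In particular the answer to Question \ref{qLS} is yes, and the question of Kra,
Moreira, Richter and Robertson has a negative answer even for two colours and
$B\oplus mB$.

The proof of Theorem \ref{finite} reads one prime at a time, and so it applies
to only finitely many primes. We do not know whether this is a real restriction
when there are more than two colours.

\begin{question} Let $r\geq3$ and let $M\subseteq\N\setminus\{1\}$ be infinite,
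with $\Gamma(M)$ of chromatic number at most $r$. Must there be an $r$-colouring
of $\N$ for which every member of $M$ is strongly bad?\end{question}

\end{document}
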